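\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{constr}{Construction}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Separating Tur\'an densities with one random colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No Tur\'an density $\pi(K_\ell^{(k)})$ with $\ell>k\geq 3$ is known. Liu, Sch\"ulke, Wang, Yang, and Zhang nevertheless showed that these densities strictly increase with~$\ell$, by means of a general criterion for $\pi(F')<\pi(F)$. We prove a stronger form of their criterion by computing a single expectation. For cliques, an even shorter deterministic argument gives $\pi(K_{\ell+1}^{(k)})\geq\exp(\pi(K_\ell^{(k)})-1)>\pi(K_\ell^{(k)})$. We also give a short, self-contained proof that $\pi(K_{k+1}^{(k)})<\pi(K_{k+2}^{(k)-})$ for all $k\geq3$.
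\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an problem asks how dense a large hypergraph can be if it avoids a given subhypergraph. For a $k$-uniform hypergraph (or $k$-graph) $F$ with at least one edge, let $\ex(n,F)$ be the largest number of edges in an $n$-vertex $k$-graph that is $F$-free, that is, contains no copy of $F$. Averaging over the deletion of a vertex shows that $\ex(n,F)/\binom nk$ is non-increasing in $n$, as observed by Katona, Nemetz, and Simonovits~\cite{KNS}. Hence the Tur\'an density
\[
\pi(F)=\lim_{n\to\infty}\frac{\ex(n,F)}{\binom nk}
\]
exists. Moreover $\pi(F)<1$, since the ratio is already below $1$ at $n=|V(F)|$. These are the only facts about Tur\'an densities that our proofs take for granted.

The Tur\'an density of a graph is determined by its chromatic number~\cite{Tu,ESt,ESi}. Much less is known for $k\geq3$; see the surveys~\cite{Ke,Si}. Write $K_\ell^{(k)}$ for the complete $k$-graph with $\ell$ vertices and $K_\ell^{(k)-}$ for the result of removing one of its edges. Not one value $\pi(K_\ell^{(k)})$ with $\ell>k\geq3$ has been determined, and Ma and Zhao~\cite{MZ} recently disproved Tur\'an's conjectured formula for $k=3$ and every $\ell\geq5$. Liu, Sch\"ulke, Wang, Yang, and Zhang~\cite{LSWYZ} showed that these unknown numbers can still be told apart.

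\begin{theorem}[\cite{LSWYZ}]\label{thm:cliques}
If $\ell>k\geq3$, then $\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k)})$ and $\pi(K_\ell^{(k)-})<\pi(K_{\ell+1}^{(k)-})$.
\end{theorem}

They also obtained the following inequality. Its case $k=3$ is due to Markstr\"om~\cite{Ma}, who was answering a question of Erd\H os.

\begin{theorem}[\cite{LSWYZ,Ma}]\label{thm:minus}
If $k\geq3$, then $\pi(K_{k+1}^{(k)})<\pi(K_{k+2}^{(k)-})$.
\end{theorem}

In~\cite{LSWYZ}, Theorem~\ref{thm:cliques} and the cases $k\geq4$ of Theorem~\ref{thm:minus} are deduced from a general criterion, which is the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.4]{LSWYZ}}]\label{thm:criterion}
Let $F'\subseteq F$ be $k$-graphs, where $F$ has $m$ vertices and $m>k\geq3$. Each of the following conditions implies $\pi(F')<\pi(F)$.
\begin{enumerate}
\item\label{c1} $\ex(m,F')+\prod_{i=0}^{k-1}\lfloor\frac{m+i}{k}\rfloor<e(F)$.
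\item\label{c2} Whenever $V(F)$ is partitioned into $V_1,\dots,V_k$ so that all edges of $F$ meet $V_1$, at least one of $F-V_2,\dots,F-V_k$ contains a copy of $F'$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give simpler proofs of these three theorems. Our starting point is that Conditions~\eqref{c1} and~\eqref{c2} are two ways of ruling out the same vertex colouring. Given a colouring of some vertices with the colours $1,\dots,k$, call a $k$-set \emph{rainbow} if it receives all $k$ colours.

\begin{theorem}\label{thm:colouring}
Let $k\geq2$, and let $F$ and $F'$ be $k$-graphs with $\pi(F)\leq\pi(F')$. Then $V(F)$ can be coloured with $1,\dots,k$ so that every edge of $F$ has a vertex of colour $1$ and every copy of $F'$ in $F$ has a rainbow edge.
\end{theorem}

The proof of Theorem~\ref{thm:criterion} in~\cite{LSWYZ} begins with a sampling lemma. Together with de Caen's bound~\cite{dC} and a hierarchy of constants, it provides $k$ vertex sets of equal size with many non-edges across them. The two conditions are then handled by two different constructions, the second of which needs another round of sampling.

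We keep the idea behind that second construction: add the $k$-sets that cross one large part and $k-1$ small parts, and delete the edges inside the union of the small parts. Our parts, however, cover the whole vertex set, and each vertex chooses its part independently. The expected number of edges can then be written down at once, and one construction serves both conditions. The lemma, the hierarchy, de Caen's bound, the first construction, and the second sampling are no longer needed. Counting rainbow sets in a random colouring is a classical device, going back to Erd\H os and Kleitman~\cite{EK}. Ma and Zhao~\cite{MZ} likewise use independently chosen classes, some of them rare, to set a gain against a loss of smaller order.

Our proofs of Theorem~\ref{thm:cliques} and of the case $k=3$ of Theorem~\ref{thm:minus} take a different route from~\cite{LSWYZ}: they leave an extremal hypergraph untouched and attach new vertices to it.

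Finally, let $H_t^{(k)}$ be the $k$-graph with $k+1$ vertices and $t$ edges. For $t\geq 3$, its Tur\'an density was recently determined up to a constant factor by Pikhurko, Yang, and Zhu~\cite{PYZ}. The remaining separation result of~\cite{LSWYZ} can be read off from Theorem~\ref{thm:colouring}.

\begin{cor}[\cite{LSWYZ}]\label{cor:daisy}
If $k\geq2$ and $1\leq t\leq k-1$, then $\pi(H_t^{(k)})<\pi(H_{t+2}^{(k)})$.
\end{cor}

Section~\ref{sec:main} contains all proofs except that of Theorem~\ref{thm:minus} for $k=3$, which is given in Section~\ref{sec:K5}. In Section~\ref{sec:remarks} we discuss the limits of the method.

\subsection*{Notation}
All forbidden $k$-graphs have at least one edge. We write $e(H)$ for the number of edges of a $k$-graph $H$. If $H$ has $n$ vertices, its density is $e(H)/\binom nk$. Deleting a vertex set $S$ or a vertex $v$, together with all incident edges, gives $H-S$ or $H-v$.

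\section{Proof of main result}\label{sec:main}

We first show that Theorem~\ref{thm:cliques} needs no general criterion. The argument is not used in the proof of Theorem~\ref{thm:colouring}, but it shows the same mechanism in its simplest form. Joining hypergraphs and optimising the sizes of the parts is a standard technique; see, for example, Grosu~\cite{Gr}.

\begin{prop}\label{prop:cone}
Let $k\geq2$, and let $F$ be a $k$-graph in which every two vertices lie in a common edge. Suppose that $F-v$ contains a copy of $F'$ for every $v\in V(F)$, and put $d=\pi(F')$. Then
\[
\pi(F)\geq\Big(\frac{k-1}{k-d}\Big)^{k-1}\geq\exp(d-1)>d.
\]
\end{prop}

\begin{proof}
Let $y=\frac{k-1}{k-d}\in(0,1)$, and split $n$ vertices into sets $U$ and $W$ with $|U|=\lfloor yn\rfloor$. Place an extremal $F'$-free $k$-graph on $U$ and add all $k$-sets with exactly one vertex in~$W$. No edge contains two vertices of $W$, so a copy of $F$ would have at most one vertex in $W$ and would yield a copy of $F'$ inside $U$. Thus our $k$-graph is $F$-free, and letting $n\to\infty$ gives
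\[
\pi(F)\geq dy^k+ky^{k-1}(1-y)=y^{k-1}.
\]
Since $1/y=1+\frac{1-d}{k-1}$, both remaining inequalities follow from $\exp(x)>1+x$ for $x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Every two vertices of $K_{\ell+1}^{(k)}$ lie in $\binom{\ell-1}{k-2}\geq2$ common edges. So Proposition~\ref{prop:cone} applies both to $(F,F')=(K_{\ell+1}^{(k)},K_\ell^{(k)})$ and to $(F,F')=(K_{\ell+1}^{(k)-},K_\ell^{(k)-})$.
\end{proof}

We turn to the general result.

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
Put $d=\pi(F')$, and let $H$ be an $F'$-free $k$-graph with $n$ vertices and $\ex(n,F')$ edges. Colour its vertices independently, using each of the colours $2,\dots,k$ with probability $p$ and colour $1$ otherwise. A given $k$-set is rainbow with probability $a$ and avoids colour $1$ with probability $b$, where
\[
a=k!\,p^{k-1}\big(1-(k-1)p\big)\qquad\text{and}\qquad b=(k-1)^kp^k.
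\]
Since $d<1$ and $b/a\to0$ as $p\to0$, we can fix $p\in(0,1/k)$, independent of $n$, with $(1-d)a>db$.

Form $G$ from $H$ by adding all rainbow $k$-sets and deleting all edges that avoid colour~$1$. As $n\to\infty$, the expected density of $G$ tends to
\[
d+(1-d)a-db>d\geq\pi(F).
\]
Hence, for large $n$, some outcome $G$ contains a copy of $F$. This copy is coloured as required: every edge of $G$ has a vertex of colour $1$, and every non-rainbow edge of $G$ belongs to the $F'$-free $k$-graph $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\pi(F)\leq\pi(F')$, and let $V_1,\dots,V_k$ be the colour classes given by Theorem~\ref{thm:colouring}. They are non-empty, because $F'\subseteq F$ has a rainbow edge. The non-rainbow edges of $F$ form an $F'$-free $k$-graph on $V(F)$, so
\[
e(F)-\ex(m,F')\leq\prod_{i=1}^k|V_i|\leq\prod_{i=0}^{k-1}\Big\lfloor\frac{m+i}{k}\Big\rfloor,
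\]
as the product is largest when the sizes differ by at most one. Thus Condition~\eqref{c1} fails. Condition~\eqref{c2} fails too: all edges of $F$ meet $V_1$, while each $F-V_j$ has no rainbow edge and hence no copy of $F'$.
\end{proof}

This completes the proof of the criterion. In applications it is convenient to use the colouring directly.

\begin{proof}[Proof of Theorem~\ref{thm:minus} for $k\geq4$]
We show that $\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k)-})$ whenever $k<\ell\leq2k-3$. This range is also mentioned in~\cite[Section 4]{LSWYZ}, and it includes $\ell=k+1$.

Suppose otherwise, and apply Theorem~\ref{thm:colouring} to $F=K_{\ell+1}^{(k)-}$ and $F'=K_\ell^{(k)}$. Let $f$ be the missing edge of $F$, and let $W$ be the set of vertices with colours $2,\dots,k$. For each $v\in f$, the $k$-graph $F-v$ is a copy of $F'$ and so receives all colours. Therefore $|W|\geq k-1$, and every vertex of $f$ shares its colour with another vertex.

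Since $W$ spans no edge, either $|W|=k-1$ or $W=f$. In the first case the colours $2,\dots,k$ occur once each, so $W\cap f=\varnothing$ and $\ell+1\geq2k-1$. In the second case they occur at least twice each, so $k\geq2(k-1)$. Both conclusions are false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:daisy}]
A colouring of $k+1$ vertices with $k$ colours has at most two rainbow $k$-sets. So every such colouring of $H_{t+2}^{(k)}$ leaves a copy of $H_t^{(k)}$ without a rainbow edge, and the claim follows from Theorem~\ref{thm:colouring}.
\end{proof}

\section{The lower bound on \texorpdfstring{$\pi(K_5^{(3)-})$}{pi(K5-)}}\label{sec:K5}

The proofs of $\pi(K_4^{(3)})<\pi(K_5^{(3)-})$ in~\cite{Ma} and~\cite{LSWYZ} both place an explicit number between the two densities. Markstr\"om relies on a flag algebra bound for $\pi(K_4^{(3)})$. In~\cite{LSWYZ}, a six-part construction gives $\pi(K_5^{(3)-})>0.6026$, which is compared with the bound $\pi(K_4^{(3)})<0.5936$ of Chung and Lu~\cite{CL}.

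We instead build on an extremal $K_4^{(3)}$-free $3$-graph, whatever it may be. This does not recover the number $0.6026$, but it separates the densities using only the weak estimate below. Much better estimates are known~\cite{CL,JPILY}. To keep the note self-contained, we derive this one by slightly refining the double counting behind de Caen's bound $\pi(K_4^{(3)})\leq 2/3$ from~\cite{dC}.

\begin{lemma}\label{lem:K4}
We have $\pi(K_4^{(3)})<2/3$.
\end{lemma}

\begin{proof}
Consider an extremal $K_4^{(3)}$-free $3$-graph with $n$ vertices and density $\rho$. Call an edge and a non-edge sharing two vertices a \emph{mixed pair}, and let $M$ be the number of mixed pairs. Two vertices lying in $c$ common edges form the intersection of $c(n-2-c)$ mixed pairs. The average of $c$ is $\rho(n-2)$, so concavity gives
\[
M\leq\rho(1-\rho)(n-2)^2\binom n2.
\]

Now take a $5$-set spanning $q$ edges, and let its $4$-subsets span $j_1,\dots,j_5$ edges. Then $j_i\leq3$ and $\sum_i j_i=2q$, so $q\leq7$. The $5$-set contains $\sum_i j_i(4-j_i)\geq2q$ mixed pairs. If $q=7$, the $j_i$ are $3,3,3,3,2$ and there are exactly $16$ mixed pairs. In every case there are at least $4q-12$. The average of $q$ is $10\rho$, and each mixed pair lies in $n-4$ of the $5$-sets, whence
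\[
(n-4)M\geq(40\rho-12)\binom n5.
\]
Letting $n\to\infty$, we see that $d=\pi(K_4^{(3)})$ satisfies $60d(1-d)\geq40d-12$. For $d\geq2/3$, the left side would be at most $40/3$ and the right side at least $44/3$.
\end{proof}

We now modify the construction from Proposition~\ref{prop:cone} by giving the new vertices tripartite links.

\begin{constr}\label{con:K5}
For $y\in(0,1)$, split $n$ vertices into sets $U$ and $W$ with $|U|=\lfloor yn\rfloor$. Place an extremal $K_4^{(3)}$-free $3$-graph on $U$, and divide $U$ arbitrarily into three classes whose sizes differ by at most one. Add every triple consisting of a vertex of $W$ and two vertices from different classes of $U$.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:minus} for $k=3$]
We check that every $5$-set $D$ in Construction~\ref{con:K5} contains at least two non-edges. If $D\subseteq U$, this holds because $K_4^{(3)}\subseteq K_5^{(3)-}$. If $D\cap W=\{w\}$, then the other four vertices contain a non-edge, and two of them lie in the same class and form a second non-edge with $w$. If $D$ has two vertices in $W$, then all three triples of $D$ through these two vertices are non-edges.

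The construction is therefore $K_5^{(3)-}$-free. With $d=\pi(K_4^{(3)})$, its density tends to
\[
g(y)=dy^3+2y^2(1-y).
\]
We have $g(1)=d$, and $g'(1)=3d-2<0$ by Lemma~\ref{lem:K4}. So $\pi(K_5^{(3)-})\geq g(y)>d$ when $y$ is slightly smaller than $1$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Both of our general statements extend classical facts. When $F'$ is a single edge, Theorem~\ref{thm:colouring} says that a $k$-graph of Tur\'an density zero is $k$-partite. For complete graphs, Proposition~\ref{prop:cone} reads $\pi(K_{\ell+1}^{(2)})\geq1/(2-\pi(K_\ell^{(2)}))$, which is an equality by Tur\'an's theorem.

Problems 4.1 and 4.2 of~\cite{LSWYZ} ask whether $\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k)-})$ for all $\ell>k\geq3$, and whether $\pi(H_t^{(k)})<\pi(H_{t+1}^{(k)})$ for all $3\leq t\leq k$. We do not settle these problems, and Theorem~\ref{thm:colouring} alone cannot do so, because the colourings it describes exist. In $K_{\ell+1}^{(k)-}$ with $\ell\geq2k-2$, give the colours $2,\dots,k$ to $k-1$ vertices outside the missing edge. In $H_{t+1}^{(k)}$, give them to the $k-1$ common vertices of two edges. In both cases, give colour $1$ to all other vertices. Section~\ref{sec:K5} shows that the densities can differ even when such a colouring exists.

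\end{document}
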